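\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}


\theoremstyle{plain}
      \newtheorem{theorem}{Theorem}[section]
      \newtheorem{lemma}[theorem]{Lemma}
      \newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
      \newtheorem{definition}[theorem]{Definition}

\title{On the least crossed edges of complete topological graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every drawing of the complete graph $K_n$ in which any two edges cross at most once has an edge that is crossed by only $O(n^{3/2})$ others. This improves the bound $O(n^{7/4})$ of Suk, matches a construction of Kyn\v{c}l and Valtr, and settles, up to a constant factor, a problem studied by Harborth and Th\"urmann in 1994. More generally, for $2000n^{3/2}\le s\le n^2$, every such drawing has $\Omega(s^2/n^2)$ edges with at most $s$ crossings, and this bound is also tight.
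\end{abstract}

\section{Introduction}

In a \emph{topological graph}, the vertices are distinct points of the plane, and each edge is a simple arc that joins two vertices and contains no other vertex. Two edges have finitely many common points, each of which is a common endpoint or a proper crossing. Our graphs have no loops or parallel edges. A topological graph is \emph{single-crossing} if any two of its edges cross at most once. It is \emph{simple} if, in addition, edges with a common endpoint do not cross.
\smallskip

By the crossing lemma~\cite{ACNS82,L83}, a graph with $n$ vertices and $e\ge 4n$ edges cannot be drawn with fewer than $\Omega(e^3/n^2)$ crossings. Fox, Pach, and Suk~\cite{FPS21} extended this bound, up to a logarithmic factor, to single-crossing drawings of multigraphs in which any two parallel edges enclose a vertex and do not cross. They did so by showing that such a multigraph has $O(n^2\log n)$ edges. The logarithm in this edge bound can be removed by a theorem of Przytycki~\cite{Pr15}; see also~\cite{HuP24}.

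In this paper, we study how the crossings of a single-crossing drawing are distributed among its edges. In any drawing of $K_n$, an average edge has $\Omega(n^2)$ crossings. How many crossings can the \emph{least} crossed edge have?

\begin{definition}
Let $h_s(n)$ be the minimum number of edges with at most $s$ crossings in a complete simple topological graph on $n$ vertices. Let $h(n)$ be the smallest $s$ for which $h_s(n)>0$.
\end{definition}

Ringel~\cite{R64} determined the largest possible number of uncrossed edges, and Harborth and Mengersen~\cite{HM74} showed that there need not be any if $n\ge 8$. Harborth and Th\"urmann~\cite{HT94} studied the functions $h_s(n)$ and gave a linear lower bound on $h(n)$. Brass, Moser, and Pach~\cite{BMP05} asked whether $h(n)=o(n^2)$. This was confirmed by Kyn\v{c}l and Valtr~\cite{KV09}, who proved
\begin{equation}\label{kv}
\Omega(n^{3/2})\le h(n)\le O\left(\frac{n^2}{\log^{1/4}n}\right)
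\end{equation}
and suggested that the lower bound may be the truth. The best upper bound known to us, $h(n)=O(n^{7/4})$, is due to Suk~\cite{S23}.

We close the gap. Our result allows adjacent edges to cross, as in~\cite{FPS21}, and it allows some edges to be missing.

\begin{theorem}\label{main}
Every single-crossing topological graph with $n$ vertices and $\binom{n}{2}-m\ge 1$ edges has an edge that is crossed by at most $1000\,n\sqrt{n+m}$ other edges.
\end{theorem}

The case $m=0$ determines the order of magnitude of $h(n)$. By varying $m$, we also determine the order of magnitude of $h_s(n)$ as soon as $s$ exceeds $h(n)$ by a large enough constant factor.

\begin{corollary}\label{cor}
We have $h(n)=\Theta(n^{3/2})$, and
$$h_s(n)=\Theta\left(\frac{s^2}{n^2}\right)\qquad\mbox{for}\quad 2000\,n^{3/2}\le s\le n^2.$$
Both statements remain true if the minimum is taken over all complete single-crossing topological graphs.
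\end{corollary}

Theorem~\ref{main} fails if two edges may cross twice. Place $n$ points in a small cap of a sphere, no three on a great circle, and join each pair by the \emph{longer} arc of their great circle. Any two of these circles meet in two points, at least one of which is outside the cap. Hence, every edge crosses every other edge, once or twice. The theorem also fails in the projective plane. Take the vertices of a convex $n$-gon, and join each pair by the part of their projective line that lies outside the polygon. This drawing is simple, and each of its edges crosses $\Omega(n^2)$ others.
\smallskip

It is not hard to find two vertices that can be joined by a \emph{curve} crossing $O(n^{3/2})$ edges. The difficulty is that the \emph{edge} between them may take a long detour around many other vertices. The edge and the curve then form a lens with many vertices on both sides. We construct such a lens at every vertex, in such a way that few pairs of lenses intersect, and we show that an innermost one, among those whose curves are not crossed too often, contains few vertices.

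The choice of the curves (Lemmas~\ref{weights} and~\ref{choice}) adapts the method of spanning trees with low crossing number, due to Welzl~\cite{W88} and Chazelle and Welzl~\cite{CW89}, in its linear programming form; see~\cite{HP09}. Suk~\cite{S13,S23} introduced this method to the study of complete topological graphs, applying it to a set system defined by triangles. We work with actual curves that run along the edges. Using the single-crossing property to compare two lenses is also a key step in~\cite{FPS21}. The main new ingredient is the selection of the innermost lens.

Section~\ref{sec2} contains the proof of Theorem~\ref{main}, and Section~\ref{sec3} that of Corollary~\ref{cor}. We assume, as we may, that the edges are polygonal and that no three of them pass through the same crossing. We have not tried to optimize the constants.

\section{Proof of Theorem \ref{main}}\label{sec2}

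Let $G=(V,E)$ be as in the theorem. Deleting an isolated vertex increases neither $n$ nor $m$, so we assume that there is no such vertex. Put
$$t=\sqrt{n+m}\qquad\mbox{and}\qquad \lambda=10t.$$
If $t\ge n/2000$, then $1000nt>|E|$, and there is nothing to prove. Thus, we assume that $t<n/2000$. Since $n\le t^2$ and $m\le t^2$, this gives
\begin{equation}\label{large}
n>4\cdot 10^6,\qquad t>2000,\qquad m/n<t/2000.
\end{equation}

\begin{definition}
Let $u$ and $v$ be adjacent vertices. A \emph{link} from $v$ to $u$ is a curve $\gamma$ from $v$ to $u$ made of three consecutive arcs, contained in edges $a,b,a'$, respectively, where $a$ is incident to $v$ and $a'$ is incident to $u$. The edges $a,b,a'$ are part of the data and are called the \emph{carriers} of $\gamma$; we call $b$ the \emph{middle} carrier. The carriers may coincide, and an arc may be a single point.

Let $M(\gamma)$ be the set of edges that have a point in common with $\gamma$. If $b$ is incident to neither $u$ nor $v$, put $N(\gamma)=M(\gamma)\setminus\{b\}$. Otherwise, put $N(\gamma)=M(\gamma)$.
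\end{definition}

Every edge is a link, with all three carriers equal to itself, and the reverse of a link is a link with the same sets $M$ and $N$. Note that $a$ and $a'$ always belong to $N(\gamma)$.

Our first lemma says that, however the edges are weighted, a typical vertex has a light link.

\begin{lemma}\label{weights}
Let $w$ be a nonnegative weight function on $E$ with total weight $1$. For $v\in V$, let $r(v)$ be the minimum of $w(N(\gamma))$ over all links $\gamma$ starting at $v$. Then
$$\sum_{v\in V}r(v)\le 7t.$$
\end{lemma}

\begin{proof}
Clearly, $r(v)\le 1$. Let $\sigma(v)$ be the total weight of the edges incident to $v$, and let $d(v)$ be the number of other vertices \emph{not} adjacent to $v$. We have $\sum_v\sigma(v)=2$ and $\sum_v d(v)=2m$. Fewer than $n/2$ vertices satisfy $\sigma(v)>4/n$, and fewer than $n/2$ satisfy $d(v)>4m/n$. Hence, we can fix a vertex $o$ with $\sigma(o)\le 4/n$ and $d(o)\le 4m/n$.

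Call a vertex $v$ \emph{regular} if it is adjacent to $o$ and $r(v)>\max\{8\sigma(v),8/n\}$. The sum of $r(v)$ over the other vertices is at most
\begin{equation}\label{irregular}
(1+d(o))+16+8\le 25+4m/n.
\end{equation}

Let $v$ be regular. Since the edge $vo$ is a link, the edges crossing it have total weight at least $r(v)-\sigma(v)-\sigma(o)>r(v)/4$. List these edges in the order in which they cross $vo$, starting from $v$. Let $E_v$ be the shortest initial part of the list whose weight is at least $r(v)/4$. For each $f\in E_v$, the edges that precede $f$ in the list have total weight less than $r(v)/4$.

Orient every edge arbitrarily. For $f\in E_v$, let $\pi(f,v)$ be the total weight of the edges that cross $f$ strictly before $vo$ does. Since $G$ is single-crossing, this number is well defined and lies in $[0,1]$. Consider the set
$$R_v=\{(f,x): f\in E_v,\ \ \pi(f,v)\le x\le \pi(f,v)+r(v)/4\}\subset E\times[0,5/4].$$
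With respect to the product of $w$ and the Lebesgue measure, $R_v$ has measure at least $r(v)^2/16$, while the whole space has measure $5/4$.

We claim that if $u$ and $v$ are adjacent regular vertices, then $R_u\cap R_v=\emptyset$. Suppose that $(f,x)$ belongs to both sets, and let $r=\max\{r(u),r(v)\}$. Define a link $\gamma$ as follows: go from $v$ along $vo$ to its crossing with $f$, continue along $f$ to its crossing with $uo$, and then go along $uo$ to $u$. Every edge in $N(\gamma)$ is of one of three kinds.
\begin{itemize}
\item[(a)] It is incident to $u$ or $v$. These edges have total weight at most $\sigma(u)+\sigma(v)\le r/4$.
\item[(b)] It precedes $f$ in the list of $u$ or in the list of $v$. These edges have total weight less than $r/2$.
\item[(c)] It crosses $f$ strictly between $uo$ and $vo$. These edges have total weight at most $|\pi(f,u)-\pi(f,v)|\le r/4$.
\end{itemize}
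Thus, $w(N(\gamma))<r$. As $\gamma$ can be traversed from either end, this contradicts the definition of $r(u)$ or that of $r(v)$, and the claim follows.

Consequently, the regular vertices $v$ for which $R_v$ contains a given point form an independent set $I$ in $G$. Each $v\in I$ satisfies $d(v)+1\ge |I|$, so $\sum_{v\in I}1/(d(v)+1)\le 1$. Integrating over $E\times[0,5/4]$, we obtain
$$\sum_{v\ {\rm regular}}\frac{r(v)^2}{d(v)+1}\le 16\cdot\frac54=20.$$
By the Cauchy--Schwarz inequality, the sum of $r(v)$ over the regular vertices is at most $\sqrt{20(n+2m)}\le\sqrt{40}\,t$. Adding (\ref{irregular}) and using (\ref{large}), we get $\sum_v r(v)\le \sqrt{40}\,t+25+t/500\le 7t$.
\end{proof}

\begin{lemma}\label{choice}
One can choose a link $\gamma_v$ starting at each vertex $v$ so that every edge belongs to $N(\gamma_v)$ for at most $\lambda$ vertices $v$.
\end{lemma}

\begin{proof}
Consider the game in which one player chooses a link $\gamma_v$ starting at each vertex $v$, the other chooses an edge $f$, and the first player pays the number of vertices $v$ with $f\in N(\gamma_v)$. Only the sets $N(\gamma_v)$ matter, so the game is finite. By Lemma~\ref{weights}, the first player can answer any mixed strategy of the second so that the expected payment is at most $7t$. By the minimax theorem, there is a probability distribution on the links starting at each vertex such that
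$$\sum_{v\in V}\Pr[f\in N(\gamma_v)]\le 7t\qquad\mbox{for every } f\in E.$$
Choose the links independently from these distributions. By Chernoff's inequality, the probability that a given edge belongs to more than $10t$ of the sets is at most
$$\exp\left(-\frac{(3/7)^2\cdot 7t}{3}\right)=\exp(-3t/7)\le\exp(-3\sqrt n/7)<n^{-2},$$
where the last step uses (\ref{large}). The union bound completes the proof.
\end{proof}

Fix links $\gamma_v$ as in Lemma~\ref{choice}. Let $e_v$ be the edge of $G$ joining the two ends of $\gamma_v$, and call $\Lambda_v=\gamma_v\cup e_v$ the \emph{lens} of $v$. Following $\gamma_v$ and returning along $e_v$, we obtain a closed curve, which may intersect or overlap itself. The points not in $\Lambda_v$ fall into two classes, according to the parity of the winding number of this curve around them. We call these classes the two \emph{sides} of $\Lambda_v$. Each side is a (possibly empty) union of connected components of $\mathbb{R}^2\setminus\Lambda_v$.

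\begin{lemma}\label{sides}
{\rm (i)} Let $f$ be an edge not in $M(\gamma_v)$. Then either $f$ is contained in one side of $\Lambda_v$, or $f$ crosses $e_v$ and has one endpoint in each side.

{\rm (ii)} If $\Lambda_z$ is contained in a side $A$ of $\Lambda_v$, then one of the sides of $\Lambda_z$ is contained in $A$.
\end{lemma}

\begin{proof}
(i) The edge $f$ avoids $\gamma_v$, and hence the endpoints of $e_v$. Since $G$ is single-crossing, $f$ meets $\Lambda_v$ in at most one point. Such a point is a proper crossing with $e_v$, and the closed curve passes through it exactly once. The winding number therefore changes by $\pm1$ there.

(ii) The set $\mathbb{R}^2\setminus A$ consists of the connected set $\Lambda_v$ and some components of its complement, each of which has a boundary point in $\Lambda_v$. Thus, $\mathbb{R}^2\setminus A$ is connected. It avoids $\Lambda_z$, so it lies in one side of $\Lambda_z$. The other side is contained in $A$.
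\end{proof}

Let $H$ be the graph on $V$ in which two distinct vertices are adjacent if their lenses intersect. We show that every subgraph of $H$ is sparse.

\begin{lemma}\label{sparse}
Every set $Y\subset V$ spans at most $(4\lambda+2)|Y|$ edges of $H$.
\end{lemma}

\begin{proof}
Let $a_v,b_v,a'_v$ be the carriers of $\gamma_v$. Write $v\to z$ if one of the edges $a_v,b_v,a'_v,e_v$ belongs to $N(\gamma_z)$, or if $b_v=e_z$. For a fixed $v$, the first condition holds for at most $4\lambda$ vertices $z$, by Lemma~\ref{choice}. The second holds for at most two, as $z$ must be an endpoint of $b_v$. Hence, it suffices to take distinct vertices $v,z$ such that neither $v\to z$ nor $z\to v$, and to prove that their lenses are disjoint.

If $e_v$ met $\gamma_z$, it would belong to $M(\gamma_z)\setminus N(\gamma_z)$. This would mean that $e_v=b_z$, and so $z\to v$. Therefore, $e_v$ avoids $\gamma_z$. By symmetry, $e_z$ avoids $\gamma_v$.

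Next, suppose that $\gamma_v$ meets $\gamma_z$. Any carrier of $\gamma_v$ that meets $\gamma_z$ belongs to $M(\gamma_z)\setminus N(\gamma_z)$, and so it is equal to $b_z$. In particular, $b_z$ is a carrier of $\gamma_v$ and meets $\gamma_v$. Since $z\not\to v$, it belongs to $M(\gamma_v)\setminus N(\gamma_v)$, which shows that $b_z=b_v$ and $b_v\notin N(\gamma_v)$. The carriers $a_v$ and $a'_v$ do belong to $N(\gamma_v)$. Hence, they differ from $b_z$, and they avoid $\gamma_z$. By symmetry, $a_z$ and $a'_z$ avoid $\gamma_v$.

It follows that the middle arcs of the two links intersect. They are subarcs of the same edge, so one of them contains an endpoint of the other. This endpoint lies on the first or the last carrier of its link, a contradiction. Thus, $\gamma_v$ and $\gamma_z$ are disjoint.

We have shown that $\gamma_z$ avoids $\Lambda_v$, so the two endpoints of $e_z$ lie in the same side of $\Lambda_v$. As $e_z\notin M(\gamma_v)$, Lemma~\ref{sides}(i) implies that $e_z$ also avoids $\Lambda_v$.
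\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define the \emph{cost} of a vertex $v$ by
$$\kappa(v)=\deg_H(v)+\frac{|M(\gamma_v)|}{n}.$$
We use the following estimate twice. Let $Z\subset Y\subset V$ and $E'\subset E$. Suppose that for every $z\in Z$, all neighbors of $z$ in $H$ lie in $Y$, and $M(\gamma_z)\subset E'$. Suppose also that $|Y|\le y$ and $|E'|\le ny$. By Lemmas~\ref{choice} and~\ref{sparse}, and since $|M(\gamma_z)|\le|N(\gamma_z)|+1$, we have
\begin{equation}\label{average}
\sum_{z\in Z}\kappa(z)\le 2(4\lambda+2)|Y|+\frac{\lambda|E'|+|Z|}{n}\le(9\lambda+5)y\le 10\lambda y.
\end{equation}

Call a vertex \emph{cheap} if its cost is at most $20\lambda$. Applying (\ref{average}) with $Z=Y=V$, $E'=E$, and $y=n$, we see that there is a cheap vertex. Among all cheap vertices and both sides of their lenses, choose a vertex $v$ and a side $A$ of $\Lambda_v$ for which the number $j$ of vertices in $A$ is as small as possible.

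Let $E'$ consist of the edges that belong to $M(\gamma_v)$ or have an endpoint in $A$. Since $v$ is cheap,
\begin{equation}\label{entering}
|E'|\le n(j+20\lambda).
\end{equation}
By Lemma~\ref{sides}(i), the set $E'$ contains every edge that crosses $e_v$ and every edge that meets $A$. It remains to bound $j$.

Let $Z$ be the set of vertices in $A$ that are not adjacent to $v$ in $H$. Let $Y$ consist of the vertices in $A$ and the neighbors of $v$ in $H$. Then
$$|Z|\ge j-20\lambda\qquad\mbox{and}\qquad |Y|\le j+20\lambda.$$
Take any $z\in Z$. Its lens is connected, avoids $\Lambda_v$, and contains the point $z\in A$. Hence, $\Lambda_z\subset A$. This has three consequences.

First, $z$ is not cheap. Indeed, by Lemma~\ref{sides}(ii), one side of $\Lambda_z$ is contained in $A$. This side does not contain $z$, so it has fewer than $j$ vertices. If $z$ were cheap, this would contradict the choice of $v$ and $A$.

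Second, every edge in $M(\gamma_z)$ meets $A$, so $M(\gamma_z)\subset E'$.

Third, every neighbor $z'$ of $z$ in $H$ belongs to $Y$. To see this, note that $\Lambda_{z'}$ meets $A$, so $z'\ne v$. If $z'$ is not adjacent to $v$ in $H$, then $\Lambda_{z'}$ avoids $\Lambda_v$. It is then contained in $A$, and $z'\in A$.

Therefore, (\ref{average}) applies with $y=j+20\lambda$, and it yields
$$20\lambda(j-20\lambda)\le 20\lambda|Z|\le\sum_{z\in Z}\kappa(z)\le 10\lambda(j+20\lambda).$$
Thus, $j\le 60\lambda$. By (\ref{entering}), the edge $e_v$ is crossed by at most $80\lambda n=800\,n\sqrt{n+m}$ edges.
\end{proof}

\section{Proof of Corollary \ref{cor}}\label{sec3}

The upper bound on $h_s(n)$ comes from joining evenly spread points of a sphere by shortest arcs. This is the type of drawing that Kyn\v{c}l and Valtr~\cite{KV09} used for the lower bound in (\ref{kv}). We include a proof, because we need an estimate for every $s$.

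\begin{lemma}\label{sphere}
For every sufficiently large $n$, there is a complete simple topological graph on $n$ vertices in which every edge has $\Omega(n^{3/2})$ crossings and, for every $s$, only $O(s^2/n^2)$ edges have at most $s$ crossings.
\end{lemma}

\begin{proof}
Choose $n$ points on the unit sphere one by one, each as far as possible from the previous ones, and let $\rho$ be the distance from the last point to the others. Any two chosen points are at distance at least $\rho$, and every point of the sphere is within distance $\rho$ of a chosen point. Comparing areas gives $\rho=\Theta(n^{-1/2})$. Perturb the points so that no three lie on a great circle, while these two properties hold with $\rho/2$ and $2\rho$, respectively. Join each pair by the shorter arc of their great circle. This is a simple drawing, which can be transferred to the plane by stereographic projection.

We claim that an edge $e$ of length $\ell$ is crossed by $\Omega(\ell n^2)$ edges. Project the open hemisphere around the midpoint of $e$ from the center of the sphere to the tangent plane at that midpoint. Edges in this hemisphere become straight-line segments. Choose coordinates so that the image of $e$ contains $[-\ell/2,\ell/2]\times\{0\}$. Over the square $[-5,5]^2$, the projection distorts distances by a bounded factor. Hence, there is an absolute constant $K\ge1$ such that, for large $n$, every square of side $K\rho$ in $[-4,4]^2$ contains a vertex in its interior.

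Put $\delta=1/(100K)$ and $\eta=\min\{\ell/2,\delta\}$. Then $\eta\ge\delta\ell/4$ and, for large $n$, also $\eta\ge\rho/4$. The rectangle $[-\delta,\delta]\times[-2\delta,-\delta]$ contains $\Omega(n)$ vertices. Let $p$ be one of them, and consider the points $q$ at height between $1/2$ and $1$ for which the segment $pq$ meets $[-\eta,\eta]\times\{0\}$. They form a trapezoid in $[-4,4]^2$. Its horizontal sections have length at least $\eta/(2\delta)\ge 12K\rho$, and its slanted sides move horizontally by at most $2$ per unit of height.

Cut the trapezoid into horizontal strips of height $K\rho$. Each full strip contains a rectangle of the same height and of width at least $\eta/(2\delta)-4K\rho\ge\eta/(4\delta)\ge 6K\rho$. Therefore, the trapezoid contains $\Omega(\eta/\rho^2)=\Omega(\ell n)$ nonoverlapping squares of side $K\rho$, and at least as many vertices $q$. Each of the edges $pq$ crosses $e$. Summing over $p$ proves the claim.

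Since $\ell\ge\rho/2$, every edge has $\Omega(n^{3/2})$ crossings. Moreover, an edge with at most $s$ crossings has length $O(s/n^2)$. As the vertices are $(\rho/2)$-separated, each of them is incident to $O(\ell^2/\rho^2)=O(\ell^2n)$ edges of length at most $\ell$. Thus, only $O(s^2/n^2)$ edges have at most $s$ crossings.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem~\ref{main} with $m=0$ gives $h(n)\le 1000n^{3/2}$. Lemma~\ref{sphere} gives $h(n)=\Omega(n^{3/2})$ and $h_s(n)=O(s^2/n^2)$.

Let $G$ be a complete single-crossing topological graph on $n$ vertices, let $2000n^{3/2}\le s\le n^2$, and let $m$ be the number of edges of $G$ with at most $s$ crossings. We show that
\begin{equation}\label{count}
m\ge\frac{s^2}{2\cdot10^6\,n^2}.
\end{equation}
This is clear if $m=\binom n2$. Otherwise, delete these $m$ edges and apply Theorem~\ref{main}. We find a remaining edge that is crossed by at most $1000n\sqrt{n+m}$ remaining edges. In $G$, this edge has more than $s$ crossings. Since $m\le n\sqrt{m}$, it follows that
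$$s<1000n\sqrt{n+m}+m\le 1001n\sqrt{n+m}.$$
Using $n\le s^2/(2000^2n^2)$, we obtain
$$m>\left(\frac{1}{1001^2}-\frac{1}{2000^2}\right)\frac{s^2}{n^2},$$
which implies (\ref{count}).

Theorem~\ref{main} and (\ref{count}) hold for all single-crossing drawings, and the drawing in Lemma~\ref{sphere} is simple. Hence, the estimates hold for both classes.
\end{proof}

\end{document}
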